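# A Short Proof for Fault-Tolerant Bounded Flow Preservers

Claude

*Autonomous unpublished manuscript*

## Abstract

Bansal, Choudhary, Dhanoa and Wardhan proved that every digraph with $n$ vertices, $m$ edges and a source $s$ has a subgraph with at most $\lambda 2^k n$ edges that keeps all flow values from $s$, up to the threshold $\lambda$, under any $k$ edge failures. They compute it in $O(\lambda 2^k mn)$ time. We give a short proof of this theorem, with the same size and running time. The proof is a single induction on $k$, and it needs only the Ford–Fulkerson algorithm and the submodularity of cuts.

## 1 Introduction

We study how many edges of a directed graph must be kept so that flows from a fixed source, up to a given value, behave as in the whole graph when a few edges fail.

**Definition 1** ([1]). Let $G=(V,E)$ be a digraph with source $s$. A spanning subgraph $H$ is a *$(\lambda,k)$-fault-tolerant bounded-flow-preserver*, or *$(\lambda,k)$-FT-BFP*, of $G$ if for all $F\subseteq E$ with $|F|\le k$ and all $v\ne s$,
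$$\min\{\lambda,\ \text{max-flow}(s,v,H\setminus F)\}=\min\{\lambda,\ \text{max-flow}(s,v,G\setminus F)\}.$$

For $\lambda=1$, Baswana, Choudhary and Roditty [2] showed that $2^kn$ edges suffice. Lokshtanov, Misra, Saurabh and Zehavi [6] reduced the general problem to this case, which gives $2^{k+\lambda-1}n$ edges. Bansal, Choudhary, Dhanoa and Wardhan [1] then made the dependence on $\lambda$ linear, and showed that their bound is asymptotically tight.

**Theorem 2** ([1]). *Let $G$ be a digraph with $n$ vertices, $m$ edges and a source $s$, and let $\lambda,k\ge1$ be integers. A $(\lambda,k)$-FT-BFP of $G$ with all in-degrees at most $\lambda2^k$, and hence with at most $\lambda 2^kn$ edges, can be computed in $O(\lambda2^kmn)$ time.*

The proof in [1] has several stages. A locality lemma reduces the problem to one destination $t$. The graph is transformed into one of size $O(mn)$ in which every vertex but the source has out-degree at most two. Four lemmas of [2] are adapted to the new graph. Finally, a strengthening of the reduction in [6] is applied, in two cases according to the value of the $(s,t)$-max-flow. This suggests a question.

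> *Can Theorem 2 be proved directly from the textbook properties of minimum cuts?*

We show that it can, with none of these stages. Let $S$ be the source side of the farthest $(s,t)$-min-cut. We delete most in-edges of $t$ to get a graph $H$, and prove one inequality. If a cut $A$ loses an edge, and $s$ reaches the tail of that edge inside $A$, then
$$d_G(A\cap S)+k\ \le\ d_H(A),$$
where $d$ counts outgoing edges. So even after $k$ failures, the value of $A$ in $H$ is at least the value of $A\cap S$ in $G$. Since $A\cap S$ separates $s$ from every vertex that $A$ does, this handles all destinations and all flow values together.

### 1.1 Existing Works

Iterating farthest min-cuts, keeping the in-edges of $t$ that a final max-flow uses, and treating the vertices one at a time are all ideas of Baswana et al. [2]. Their analysis also adds auxiliary edges from the source across these cuts.

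The work closest to ours is that of Hoppenworth, Saranurak and Wang [5, Lemma 4.1 and Section 6]. Building on [2], they construct a cut of size at most $2^{k-1}$ whose source side contains that of every important cut of size at most $k$. The flow-doubling step of our algorithm comes from their construction. Their lemma concerns one source and sink in a graph from which nothing has been deleted. To get Theorem 2 from it, one must still justify deleting many edges at once, and prove a locality lemma for the other destinations. Our contribution is the inequality above and its inductive proof, which replace the containment statement and both further steps.

Lokshtanov et al. [6] give a short argument based on the enumeration of important separators, but it yields only the in-degree bound $(k+\lambda)4^{k+\lambda}$. The uncrossing in Lemma 4 below is standard in that area [3, Chapter 8]. Without failures, Lovász [7] proved that all flow values from $s$ can be preserved while keeping just $\text{max-flow}(s,v,G)$ in-edges at each vertex $v$. The base case of our induction is the usual uncrossing argument for his theorem.

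## 2 Preliminaries

Edges have unit capacity, parallel edges are allowed, and paths are simple. For a digraph $G=(V,E)$ and a set $X\subseteq V$, we use the following notation.

- $d_G(X)$: the number of edges of $G$ from $X$ to $V\setminus X$.
- $\text{Out}(X,G)$: the set of heads of those edges.
- $G\setminus F$: the graph $G$ without the edges in $F$.
- $\text{max-flow}(s,t,G)$: the largest number of edge-disjoint paths from $s$ to $t$ in $G$.

An *$(s,t)$-cut* is a vertex set $X$ with $s\in X$ and $t\notin X$. It is a *min-cut* if its value $d_G(X)$ is smallest possible. The only result we quote is the following, due to Ford and Fulkerson [4].

**Property 3.** *The $(s,t)$-min-cuts of $G$ have value $f=\text{max-flow}(s,t,G)$. One of them, the farthest min-cut $\text{FMC}(s,t,G)$, contains all the others. It consists of the vertices that cannot reach $t$ in the residual graph of a max-flow. This cut and $f$ edge-disjoint paths from $s$ to $t$ can be found with $O(f+1)$ graph searches.*

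**Lemma 4.** *Let $S$ be an $(s,t)$-min-cut of $G$, and let $X$ be any $(s,t)$-cut. Then*
$$d_G(X\cup S)\le d_G(X)\qquad\text{and}\qquad d_G(X\cap S)\le d_G(X).$$
*The second inequality is strict if $S=\text{FMC}(s,t,G)$ and $X\not\subseteq S$.*

*Proof.* Counting the contribution of each edge gives $d_G(X\cup S)+d_G(X\cap S)\le d_G(X)+d_G(S)$. Both terms on the left are at least $d_G(S)$, and the two inequalities follow. If $S$ is farthest and $X\not\subseteq S$, then $X\cup S$ is not a min-cut, so $d_G(X\cup S)>d_G(S)$. ∎

## 3 Upper Bound of $\lambda2^kn$ Edges

### 3.1 Pruning the in-edges of one vertex

Fix a vertex $t\ne s$. The following procedure returns the in-edges of $t$ that we will delete.

> **Algorithm** $\text{Prune}(G,k)$
>
> 1. If $k=0$, find a largest family of edge-disjoint paths from $s$ to $t$, and return the in-edges of $t$ that it does not use.
> 2. Let $S=\text{FMC}(s,t,G)$ and $Y=\text{Out}(S,G)$.
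> 3. Form $G'$ from $G$ by adding a new edge $(s,y)$ for each $y\in Y$.
> 4. Return $\text{Prune}(G',k-1)$.

Every $(s,t)$-cut $X$ satisfies
$$d_{G'}(X)=d_G(X)+|Y\setminus X|.\tag{1}$$
Taking $X=S$ and using $|Y|\le d_G(S)$, we get
$$\text{max-flow}(s,t,G')\le 2\cdot\text{max-flow}(s,t,G).\tag{2}$$

**Lemma 5.** *Let $k\ge0$, $S=\text{FMC}(s,t,G)$, $R=\text{Prune}(G,k)$ and $H=G\setminus R$. Then the following hold.*

**(a)** *No edge of $R$ has its tail in $S$. In particular, $R$ contains none of the added edges.*

**(b)** *The in-degree of $t$ in $H$ is at most $2^k\cdot\text{max-flow}(s,t,G)$.*

**(c)** *If an $(s,t)$-cut $A$ contains a path of $G$ from $s$ to the tail of an edge of $R$, then*
$$d_G(A\cap S)+k\le d_H(A).$$

*Proof.* We use induction on $k$, for all graphs at once. Let $f=\text{max-flow}(s,t,G)$.

Suppose $k=0$. The $f$ paths use $f$ in-edges of $t$, which gives (b). They survive in $H$, and $d_G(S)=f$. So $S$ is a min-cut of $H$ and no edge of $R$ leaves $S$, which gives (a). By (a) and Lemma 4 applied to $H$, we have $d_G(A\cap S)=d_H(A\cap S)\le d_H(A)$, which is (c).

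Now suppose $k\ge1$, and let $S'=\text{FMC}(s,t,G')$. By Lemma 4, $d_G(S'\cup S)\le d_G(S')$. By (1), the same inequality holds in $G'$. So $S'\cup S$ is a min-cut of $G'$, and therefore $S\subseteq S'$. Parts (a) and (b) now follow from the induction hypothesis for $G'$ and from (2).

For (c), put $X=A\cap S'$. The induction hypothesis says that $d_{G'}(X)+k-1\le d_{G'\setminus R}(A)$, that is,
$$d_G(X)+|Y\setminus X|+k-1\ \le\ d_H(A)+|Y\setminus A|.\tag{3}$$
Since $X\cap S=A\cap S$, Lemma 4 gives the first inequality below, and $X\subseteq A$ gives the second:
$$d_G(A\cap S)\le d_G(X),\qquad |Y\setminus A|\le|Y\setminus X|.\tag{4}$$

One of these two is strict. Indeed, by (a) the given path ends outside $S$, and its first vertex $y$ outside $S$ lies in $Y\cap A$.

- If $y\in X$, then $X\not\subseteq S$, and the first inequality is strict by Lemma 4.
- If $y\notin X$, then $y$ lies in $Y\setminus X$ but not in $Y\setminus A$, and the second is strict.

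Hence the left side of (3) is at least $d_G(A\cap S)+|Y\setminus A|+k$, which proves (c). ∎

**Lemma 6.** *Let $H=G\setminus\text{Prune}(G,k)$. For every set $F$ of at most $k$ edges and every vertex $v\ne s$,*
$$\text{max-flow}(s,v,H\setminus F)=\text{max-flow}(s,v,G\setminus F).$$

*Proof.* Let $R$ and $S$ be as in Lemma 5, and let $A$ be an inclusion-minimal $(s,v)$-min-cut of $H\setminus F$. The vertices that $s$ reaches inside $A$ in this graph form an $(s,v)$-cut of no larger value, so they are all of $A$. As $H\subseteq G$, it suffices to find an $(s,v)$-cut whose value in $G\setminus F$ is at most $d_{H\setminus F}(A)$.

If no edge of $R$ leaves $A$, then $A$ itself is such a cut. Otherwise some $(u,t)\in R$ has $u\in A$ and $t\notin A$, so Lemma 5(c) applies. Then $A\cap S$ is such a cut, because
$$d_{G\setminus F}(A\cap S)\ \le\ d_G(A\cap S)\ \le\ d_H(A)-k\ \le\ d_{H\setminus F}(A).\qquad ∎$$

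### 3.2 Computing a sparse $(\lambda,k)$-FT-BFP

It remains to cap all flows at $\lambda$ and prune every vertex.

*Proof of Theorem 2.* Delete the in-edges of $s$, which no path from $s$ uses. Form $G^+$ by adding a new vertex $s_0$ and $\lambda$ parallel edges $(s_0,s)$. For every $F\subseteq E$, of any size, and every $v\in V\setminus\{s\}$,
$$\text{max-flow}(s_0,v,G^+\setminus F)=\min\{\lambda,\ \text{max-flow}(s,v,G\setminus F)\}.\tag{5}$$
Start from $G^+$. For each $t\in V\setminus\{s\}$ in turn, run Prune on the current graph with source $s_0$ and parameter $k$, and delete the edges it returns. Let $H^+$ be the final graph, and let $H$ be $H^+$ without $s_0$.

*Correctness.* By Lemma 6, no step changes any flow value from $s_0$ under any set of at most $k$ failures. The edges $(s_0,s)$ are never deleted, so (5) also holds for $H^+$ and $H$. Hence $H$ is a $(\lambda,k)$-FT-BFP of $G$.

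*Size.* At the start of each step, $s_0$ has out-degree $\lambda$. By Lemma 5(b), the step leaves $t$ with at most $\lambda2^k$ in-edges.

*Running time.* By (2), the max-flow at depth $i$ of the recursion is at most $\lambda2^i$. By Property 3, one run of Prune therefore takes $\sum_{i=0}^kO(\lambda2^i)=O(\lambda2^k)$ graph searches. Store parallel edges out of $s_0$ as one edge with a multiplicity, so that every graph searched has size $O(m+n)$. This is $O(m)$ once the isolated vertices of $G$ are set aside. There are fewer than $n$ runs, so the total time is $O(\lambda2^kmn)$. ∎

## References

[1] S. Bansal, K. Choudhary, H. Dhanoa and H. Wardhan. Fault-tolerant bounded flow preservers. In *ISAAC 2024*, LIPIcs 322, 9:1–9:14. Our description of the proof follows arXiv:2404.16217.

[2] S. Baswana, K. Choudhary and L. Roditty. Fault-tolerant subgraph for single-source reachability: General and optimal. *SIAM Journal on Computing*, 47(1):80–95, 2018.

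[3] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[4] L. R. Ford and D. R. Fulkerson. *Flows in Networks*. Princeton University Press, 1962.

[5] G. Hoppenworth, T. Saranurak and B. Wang. Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562, 2025.

[6] D. Lokshtanov, P. Misra, S. Saurabh and M. Zehavi. A brief note on single source fault tolerant reachability. arXiv:1904.08150, 2019.

[7] L. Lovász. Connectivity in digraphs. *Journal of Combinatorial Theory, Series B*, 15:174–177, 1973.
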